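\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\O{\mathcal{O}}
\def\C{\mathcal{C}}
\def\W{\mathcal{W}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Subexponentially accurate bounds for the number\\ of linear extensions via overlapping coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bochkov--Petrov upper and lower bounds for the number of linear extensions of an $n$-element poset have ratio $e^{O(n\log\log n)}$, and the Kahn--Kim entropy bounds have ratio about $e^n$. We give bounds with ratio $\exp(O(n/\log^c n))=e^{o(n)}$ which are still computable in deterministic polynomial time; here $c>0$ is an absolute constant. We also prove that every poset has a covering by chains of total size $O(\varepsilon^{-14}n)$ which determines the number of linear extensions up to a factor $e^{\varepsilon n}$.
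\end{abstract}

\section{Introduction}

Throughout, $\P$ is a poset with $n\ge2$ elements and $e(\P)$ is the number of its linear extensions. Bochkov and Petrov \cite{BP} proved that
\begin{equation}\label{BP}
\frac{n!}{\prod c_i!}\ge e(\P)\ge\prod a_i!,
\end{equation}
where $a_1+\ldots+a_j$ is the largest size of a union of $j$ antichains and $c_1+\ldots+c_j$ is the largest size of a union of $j$ chains. Both bounds are computable in polynomial time \cite{Fr}. Their ratio is $e^{O(n\log\log n)}$ and, as noted in \cite{BP}, it can be worse than exponential.

An exponential ratio is given by the entropy bounds of Kahn and Kim \cite{KK}. The \emph{chain polytope} $\C=\C(\P)$ consists of the non-negative vectors in $\R^\P$ whose sum over each chain is at most 1. If $\beta\in\C$ has the largest product of coordinates, then
\begin{equation}\label{KK}
n^n\prod\beta_x\ge e(\P)\ge n!\prod\beta_x.
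\end{equation}
See \cite{CFJJM} for a refinement when $e(\P)$ is small, and \cite{CP} for a survey. Computing $e(\P)$ is \#P-complete \cite{BW}, and a randomized approximation scheme exists \cite{DFK}. For bounds computable in deterministic polynomial time, the ratio $e^{n-o(n)}$ of \eqref{KK} is, as far as we know, the best previous worst-case guarantee. It cannot be improved using only $a_i$, $c_i$ and $\beta$ (Section \ref{accuracy}).

We show that the ratio can be made subexponential.

\begin{theorem}\label{main}
There are an absolute constant $C$ and a deterministic algorithm which, given $\P$ and $0<\varepsilon\le1/2$, finds in time $2^{\varepsilon^{-C}}n^C$ numbers $e_+,e_-$ such that
\begin{equation}\label{new}
\frac{n!}{\prod c_i!}\ge e_+\ge e(\P)\ge e_-\ge\prod a_i!,
\qquad \frac{e_+}{e_-}\le e^{\varepsilon n}.
\end{equation}
In particular, the ratio $\exp\big(O(n/(\log n)^{1/C})\big)$ is attained in polynomial time.
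\end{theorem}

Analogous results for the permanent were obtained recently in \cite{DJ,KLM}; we do not use them.

The combinatorial reason for Theorem \ref{main} is that chain and antichain coverings become almost exact once a bounded amount of overlap is allowed. If chains $C_1,C_2,\ldots$, not necessarily disjoint, cover $\P$, let $e(C_1,C_2,\ldots)$ be the number of linear orders on the set $\P$ which agree with each $C_i$. For disjoint chains this is $n!/\prod|C_i|!$.

Next, for a family $I=(I_x)_{x\in\P}$ of subintervals of $[0,1]$, let $v(I)$ be the volume of the set of order-preserving maps $X:\P\to[0,1]$ with $X_x\in I_x$ for all $x$. Two elements \emph{conflict} if they are comparable and their intervals share an interior point. A family without conflicts is a continuous covering of $\P$ by the antichains $\{x:t\in\operatorname{int}I_x\}$, and the best such family gives the lower bound in \eqref{KK}.

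\begin{theorem}\label{cover}
For every integer $k\ge6$ there are a covering of $\P$ by chains with $\sum|C_i|\le11k^{14}n$ and a family $I$ in which each element has at most $2k^{10}$ conflicts, such that
\begin{equation}\label{cov}
e^{5n/k}e(\P)\ge e(C_1,C_2,\ldots)\ge e(\P)\ge n!\,v(I)\ge e^{-5n/k}e(\P).
\end{equation}
\end{theorem}

The two middle inequalities in \eqref{cov} hold for all coverings and families; the content is in the outer ones.

\section{Volume lemmata}

Fix an integer $k\ge6$ and put
$$K=k^2,\qquad\delta=k^{-2},\qquad D=2k^{14}.$$
A \emph{relation} is a pair $(x,y)$ with $x<y$ in $\P$. The \emph{order polytope} $\O=\O(\P)$ consists of all order-preserving maps $\P\to[0,1]$. Put $V=\vol\O$. We rely on two classical results.

\begin{theorem*}[Stanley \cite{St}]
$\vol\O(\P)=\vol\C(\P)=e(\P)/n!$.
\end{theorem*}

\begin{theorem*}[Pr\'ekopa \cite{Pr}]
If $f(z,X)\ge0$ is log-concave, then $\int f(z,X)\,dX$ is a log-concave function of $z$.
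\end{theorem*}

For $S\subset\P$ let $V_S$ be the volume of the order polytope of the induced poset $S$, with $V_\emptyset=1$. This polytope is the projection of $\O$ to $\R^S$. Adding a segment of length $v$ to a convex body increases its volume by $v$ times the volume of its projection along that segment. By induction, for $v_x\ge0$,
\begin{equation}\label{prism}
\vol\Big(\O+\prod_x[0,v_x]\Big)=\sum_{S\subset\P}V_S\prod_{x\notin S}v_x.
\end{equation}

Call a positive vector $b\in\C$ a \emph{scale} if $\sum w_x/b_x\le2n$ for all $w\in\C$. Taking a basis vector for $w$ shows that $b_x\ge1/(2n)$. The next proposition and the inscribed box \eqref{inbox} go back to \cite{KK}; see also \cite{CFJJM}.

\begin{proposition}\label{scale}
The vector $\beta$ is a scale. A rational scale can be found in polynomial time.
\end{proposition}

\begin{proof}
Optimality of $\beta$ gives $\sum w_x/\beta_x\le n$ on $\C$, and so $\beta_x\ge1/n$. Separation from $\C$ amounts to finding a heaviest chain. Thus the ellipsoid method \cite{GLS} finds a rational $b\in\C$ with $\sum\log b_x\ge\sum\log\beta_x-1/(8n^2)$. Since $\log''\le-1$ on $(0,1]$, we have $\sum\log b_x\le\sum\log\beta_x-|b-\beta|^2/2$. Hence $|b-\beta|\le1/(2n)$, so $b_x\ge\beta_x/2$ for all $x$ and $b$ is a scale.
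\end{proof}

For any $b\in\C$, let $\tau_x$ be the largest sum of $b$ over a chain with top element $x$. Then
\begin{equation}\label{inbox}
\tau_x\le\tau_y-b_y\ \text{ for }x<y,\qquad\prod_x[\tau_x-b_x,\tau_x]\subset\O.
\end{equation}
From now on $b$ is a scale, $B=\prod[0,b_x]$, and
$$d(X)=\min_{X'\in\O}\sum_x|X_x-X'_x|/b_x.$$

\begin{proposition}\label{thick}
{\rm(a)} $\vol(\O+\theta B)\le(1+\theta)^nV$ for $\theta\ge0$.

{\rm(b)} $\int_{\R^\P}e^{-k\,d(X)}\,dX\le e^{2n/k}V$.

{\rm(c)} Let $v_x\ge0$ and $-v_x\le X_x\le1+v_x$ for all $x$, and let $X_x-X_y\le v_x+v_y$ for all $x<y$. Then $X\in\O+\prod[-v_x,v_x]$.
\end{proposition}

\begin{proof}
(a) The convex set $\O$ contains a translate of $B$ by \eqref{inbox}.

(b) Let $v_x$ be independent exponential random variables with means $b_x/k$. If $X'$ attains the minimum in $d(X)$, then $e^{-k\,d(X)}$ is the probability that $v_x\ge|X_x-X'_x|$ for all $x$. So the integral is at most $\E\vol(\O+\prod[-v_x,v_x])$. Since \eqref{prism} is affine in each $v_x$, this equals $\vol(\O+\frac2kB)$. Now apply (a).

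(c) Put $X'_y=\max\big(0,\max_{x\le y}(X_x-v_x)\big)$. Then $X'\in\O$ and $|X'_y-X_y|\le v_y$.
\end{proof}

\begin{proposition}\label{local}
Some translate of $KB$ meets $\O$ in a set of volume at least $e^{-3n/k}V$.
\end{proposition}

\begin{proof}
The function $p\mapsto\vol(\O\cap(p-KB))$ has integral $V\vol(KB)$ and vanishes outside $\O+KB$. So it suffices to bound $\vol(\O+KB)/\vol(KB)$. If $|S|=j$, then $\C(S)$ lies in the simplex $\{w\ge0:\sum_{x\in S}w_x/b_x\le2n\}$, and Stanley's theorem gives $V_S\le\frac{(2n)^j}{j!}\prod_{x\in S}b_x$. By \eqref{prism},
$$
\frac{\vol(\O+KB)}{\vol(KB)}\le\sum_j\binom nj\frac{(2n/K)^j}{j!}
\le\sum_j\left(\frac{(\sqrt2\,n/k)^j}{j!}\right)^2\le e^{3n/k}.\qedhere
$$
\end{proof}

\section{Lower bound}

We encode a box $[z]=\prod[l_x,r_x]$ by the point $z=(l,r)\in\R^{2n}$. The \emph{overlap} of a relation $(x,y)$ is the linear function
$$\omega_{xy}(z)=\frac{r_x-l_y}{b_x+b_y}.$$
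Let $\W=\W(\P)$ be the polytope defined by the following inequalities:
\begin{itemize}
\item[(W1)] $0\le l_x\le r_x\le1$ and $r_x-l_x\le Kb_x$ for every $x$;
\item[(W2)] $l_x\le r_y$ for every relation $(x,y)$;
\item[(W3)] for any $D$ distinct relations with a common element, the sum of their overlaps is at most $2\delta D$.
\end{itemize}
Let $E(z)$ be the set of relations with $\omega_{xy}(z)>2\delta$. Condition (W3) is a convex way to impose sparsity: if $z\in\W$, then each element belongs to fewer than $D$ relations of $E(z)$.

\begin{lemma}\label{box}
There is $z^*\in\W$ such that $\vol(\O\cap[z^*])\ge e^{-4n/k}V$ and each element belongs to at most $2k^{10}$ relations with $\omega_{xy}(z^*)>\delta$.
\end{lemma}

\begin{proof}
Among the boxes satisfying (W1), choose $z^*=(l,r)$ to maximize
$$\vol(\O\cap[z])\cdot\exp\Big(-k^{-3}\sum_x\frac{r_x-l_x}{b_x}\Big).$$
The second factor lies between $e^{-n/k}$ and 1. Comparing with the box of Proposition \ref{local}, intersected with the unit cube, we get the volume bound.

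To count overlaps we use a dichotomy like that of the Kleitman--Winston algorithm \cite{KW}. Fix $x$ and suppose that exactly $j$ elements $y>x$ have $\omega_{xy}>\delta$. A point $X\in\O\cap[z^*]$ either has $X_x\le r_x-\delta b_x$, or has
$$X_y\ge X_x>r_x-\delta b_x>l_y+\delta b_y$$
for all these $y$. Thus $\O\cap[z^*]$ is covered by two smaller boxes, possibly empty. Put $u=\delta k^{-3}=k^{-5}$. By maximality, these boxes contain at most the fractions $e^{-u}$ and $e^{-ju}$ of its volume. Hence $e^{-ju}\ge1-e^{-u}\ge u/(1+u)$, so $ju\le\log(1+1/u)\le1/u$ and $j\le k^{10}$. The elements below $x$ are counted symmetrically.

Condition (W2) holds since $[z^*]$ meets $\O$. Together with (W1) it gives $r_x-l_y\le(r_x-l_x)+(r_y-l_y)\le K(b_x+b_y)$, so all overlaps are at most $K$. Thus each sum in (W3) is at most $2k^{10}K+\delta D=2\delta D$.
\end{proof}

\begin{proof}[Proof of the last inequality in \eqref{cov}]
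Let $p$ be the centre of the box in \eqref{inbox}, so that $p_y-p_x\ge(b_x+b_y)/2$ for $x<y$. The homothety $X\mapsto(X+2\delta p)/(1+2\delta)$ maps both $\O$ and the unit cube into themselves. Let $\prod I_x$ be the image of $[z^*]$. Then
$$v(I)\ge(1+2\delta)^{-n}e^{-4n/k}V\ge e^{-5n/k}V.$$
If $\omega_{xy}(z^*)\le\delta$, then $r_x+2\delta p_x\le l_y+2\delta p_y$, so $x$ and $y$ do not conflict.
\end{proof}

\section{Upper bound}

We discard relations by means of a standard fact.

\begin{lemma}\label{few}
Let $f:\R^{2n}\to[-\infty,\infty)$ be concave and finite near $z^0$. Suppose that $z^0$ is a local maximum of $f$ subject to finitely many linear inequalities. Then $z^0$ is a global maximum subject to some at most $2n$ of them.
\end{lemma}

\begin{proof}
By optimality, some supergradient of $f$ at $z^0$ is a non-negative combination of the outer normals of the inequalities which are tight at $z^0$. By Carath\'eodory's theorem for cones, $2n$ normals suffice. Keep these inequalities.
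\end{proof}

\begin{proof}[Proof of the first inequality in \eqref{cov}]
Use the scale $b=\beta$. We select three sets of relations.

First maximize $\sum\log(r_x-l_x)$ subject to $l_x\ge0$, $r_x\le1$, and $r_x\le l_y$ for $x<y$. The side lengths of a feasible box form a point of $\C$, and by \eqref{inbox} every point of $\C$ arises so. Thus the maximum is $\sum\log\beta_x$. Apply Lemma \ref{few}, and let $E_0$ consist of the at most $2n$ relations occurring in the inequalities kept.

Suppose that $\Q$ is a poset on the same set, weaker than $\P$ and containing the relations of $E_0$. Then $\beta\in\C(\Q)$. By \eqref{inbox} for $\Q$, every point of $\C(\Q)$ gives a box satisfying the inequalities kept, so its product of coordinates is at most $\prod\beta_x$. By Proposition \ref{scale}, $\beta$ is a scale for $\Q$ too.

Next, for a set $E$ of relations put
$$f_E(z)=\log\vol\{X\in[z]:X_x-X_y\le3\delta(b_x+b_y)\text{ for all }(x,y)\in E\}.$$
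This function is concave by Pr\'ekopa's theorem. Write $f$ for $f_E$ when $E$ consists of all relations, and let $z^0$ maximize $f$ on $\W(\P)$. The maximum is finite by Lemma \ref{box}. Proposition \ref{thick}(c) with $v_x=3\delta b_x$, followed by (a), gives
$$f(z^0)\le\log V+n\log(1+6\delta)\le\log V+n/k.$$
Let $E_1=E(z^0)$, so that $|E_1|\le Dn/2$. Near $z^0$ all other relations have overlap less than $3\delta$, and so $f=f_{E_1}$ there. Hence $z^0$ is a local maximum of $f_{E_1}$ on $\W(\P)$. Apply Lemma \ref{few} again, and let $E_2$ consist of the relations occurring in the inequalities kept. Each inequality involves at most $D$ relations, so $|E_2|\le2Dn$.

Let $\Q$ be generated by $E_0\cup E_1\cup E_2$, and let $z\in\W(\Q)$ be given by Lemma \ref{box} for $\Q$ and the scale $\beta$. The inequalities just kept are among those defining $\W(\Q)$. Therefore
$$\log\vol\O(\Q)-4n/k\le f_{E_1}(z)\le f_{E_1}(z^0)\le\log V+n/k,$$
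that is, $e(\Q)\le e^{5n/k}e(\P)$. Take as the chains $C_i$ all singletons and all pairs in $E_0\cup E_1\cup E_2$. Then $e(C_1,C_2,\ldots)=e(\Q)$ and $\sum|C_i|\le5n+5Dn\le11k^{14}n$.
\end{proof}

\section{Integration lemmata}

For Theorem \ref{main} we must evaluate log-concave integrals in which each variable interacts with few others. Let $M\ge2$ be an integer. In this section $f\lesssim g$ means $f\le M^{O(1)}g$ with an absolute implied constant. The data are rational and consist of:
\begin{itemize}
\item vectors $\alpha_1,\ldots,\alpha_m\in\R^n$ with $\|\alpha_i\|_1\le1$, each having one or two non-zero coordinates, such that each coordinate is non-zero in at most $M$ of them;
\item a convex, piecewise polynomial function $\phi\in C^4(\R)$ of degree at most 8, which vanishes on $(-\infty,0]$ and whose first four derivatives are at most $M$ in absolute value;
\item a number $\gamma\in[1/M,1]$.
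\end{itemize}
For $t\in\R^m$ put
$$H_t(Y)=\frac\gamma2|Y|^2+\sum_i\phi(\ip{\alpha_i}Y-t_i),\qquad F(t)=\log\int_{\R^n}e^{-H_t(Y)}\,dY.$$
The function $F$ is concave by Pr\'ekopa's theorem.

\begin{proposition}\label{integral}
Given a rational $t\in[-M,M]^m$, one can deterministically compute $F(t)$ with error at most $n/M$, and a vector $g\in[0,M]^m\cap M^{-3}\mathbb Z^m$ with $\|g-\nabla F(t)\|_1\le n/M$. The time is $2^{M^{O(1)}}$ times a polynomial in the input length.
\end{proposition}

Let $\psi=\phi'$ and let $A$ be the matrix with rows $\alpha_i$. Then $m\le Mn$. The absolute row and column sums of $A$ are at most 1 and $M$, so $\|A\|\le\sqrt M$. Hence the eigenvalues of $\nabla^2H_t$ lie in $[1/M,1+M^2]$. Take $0<s\le1/M$ and a positive integer $N$, put $h=s^2/2$ and $T=Nh$, and assume $T\ge1$. The map $\Psi(Y)=Y-h\nabla H_t(Y)$ satisfies $\|\Psi'\|\le1$. Consider the Langevin iteration
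\begin{equation}\label{lang}
Y_0=0,\qquad Y_{j+1}=\Psi(Y_j)+s\sigma_j\quad(0\le j<N)
\end{equation}
with independent random vectors $\sigma_j$. The following is \cite[Theorem 1(a)]{Da} in our setting.

\begin{theorem*}[Dalalyan]
Let the $\sigma_j$ be standard Gaussian, and let $Y$ have density proportional to $e^{-H_t}$. Then $Y_N$ and $Y$ can be coupled so that
$$(\E|Y_N-Y|^2)^{1/2}\le(1-h/M)^N(\E|Y|^2)^{1/2}+1.82\,M(1+M^2)\sqrt{hn}.$$
\end{theorem*}

We replace the Gaussians, one at a time, by vectors with bounded independence. This is Lindeberg's method, used in a similar way in Kane's pseudorandom generator \cite{Ka}. Join two coordinates by an edge if both are non-zero in some $\alpha_i$; this graph has degrees at most $M$. Call a random vector $\sigma\in\R^n$ \emph{admissible} if it is standard Gaussian, or if its coordinates are uniform signs which are 12-wise independent within each ball of radius $N+1$ of the graph. Fix signs $\kappa_i=\pm1$ and put
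$$\Phi(Y)=\sum_i\kappa_i\psi(\ip{\alpha_i}Y-t_i).$$
The Lipschitz constant of $\Phi$ is at most $\|A\|M\sqrt m\lesssim\sqrt n$.

\begin{lemma}\label{swap}
Fix $J\le N$ and vectors $y_0,w_0,\ldots,w_{J-1}\in\R^n$. Let $Z_0=y_0+s\sigma$ and $Z_{j+1}=\Psi(Z_j)+w_j$. The values of $\E\Phi(Z_J)$ for any two admissible vectors $\sigma$ differ by $\lesssim T^4s^3n$.
\end{lemma}

\begin{proof}
We approximate $Z_j$ by a quadratic polynomial $\widehat Z_j=y_j+sL_j\sigma+s^2Q_j(\sigma)$. Start with the identity matrix $L_0$ and $Q_0=0$. Given $y_j,L_j,Q_j$, put
$$u_{ij}=\ip{\alpha_i}{y_j}-t_i,\qquad\ell_{ij}=\ip{\alpha_i}{L_j\sigma},\qquad q_{ij}=\ip{\alpha_i}{Q_j(\sigma)},$$
$$\Gamma_j(\sigma)=-\frac h2\sum_i\psi''(u_{ij})\,\ell_{ij}^2\,\alpha_i.$$
Let $\overline\Gamma_j$ be the mean of $\Gamma_j$ for Gaussian $\sigma$, and define
\begin{gather*}
y_{j+1}=\Psi(y_j)+w_j+s^2\overline\Gamma_j,\qquad L_{j+1}=\Psi'(y_j)L_j,\\
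Q_{j+1}=\Psi'(y_j)Q_j+\Gamma_j-\overline\Gamma_j.
\end{gather*}
The coefficients of these polynomials do not depend on the law of $\sigma$. Define the remainders $\rho_{ij}$ by
\begin{equation}\label{taylor}
\psi(\ip{\alpha_i}{\widehat Z_j}-t_i)=\psi(u_{ij})+\psi'(u_{ij})(s\ell_{ij}+s^2q_{ij})+\tfrac12\psi''(u_{ij})s^2\ell_{ij}^2+\rho_{ij}.
\end{equation}
Taylor's formula gives $|\rho_{ij}|\lesssim s^3(1+|\ell_{ij}|+|q_{ij}|)^3$, and the definitions give
\begin{equation}\label{residual}
\Psi(\widehat Z_j)+w_j-\widehat Z_{j+1}=-h\sum_i\rho_{ij}\alpha_i.
\end{equation}

Fix $i,j$. Since $\|L_j\|\le1$, the coefficient vector of $\ell_{ij}$ has length at most 1. Unrolling the recursion for $Q_j$ gives $q_{ij}=\sum_{p<j}\ip{v_p}{\Gamma_p-\overline\Gamma_p}$, where the vector $v_p=\Psi'(y_{p+1})\cdots\Psi'(y_{j-1})\alpha_i$ has length at most 1. Thus
$$q_{ij}=\sigma^{\top}S\sigma-\tr S,\qquad S=-\frac h2\sum_{p<j}L_p^{\top}A^{\top}\Delta_pAL_p,$$
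where $\Delta_p$ is diagonal with entries $\psi''(u_{i'p})\ip{\alpha_{i'}}{v_p}$, $1\le i'\le m$. In the Frobenius norm, $\|\Delta_p\|_F\le M|Av_p|\le M^{3/2}$, and so $\|S\|_F\le TM^{5/2}$.

For independent signs or Gaussians it follows that
$$\E\ell_{ij}=\E q_{ij}=0,\qquad\E\ell_{ij}^2=|L_j^\top\alpha_i|^2\le1,\qquad\E q_{ij}^2\le2\|S\|_F^2.$$
In both cases a polynomial $f$ of degree at most 2 satisfies the hypercontractive inequality $\|f\|_6\le5\|f\|_2$ \cite[Chapters 9, 11]{OD}. So $\E\ell_{ij}^6\lesssim1$ and $\E q_{ij}^6\lesssim T^6$.

By induction, the coordinate $x$ of $L_j\sigma$ and of $Q_j(\sigma)$ involves only the coordinates of $\sigma$ within distance $j$ of $x$. Hence $\ell_{ij}$ and $q_{ij}$ involve only one ball of radius $N+1$. The moments above have degree at most 12 in $\sigma$, so all the identities and bounds for them hold for every admissible $\sigma$. In particular $\E\rho_{ij}^2\lesssim T^6s^6$.

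Since $\Psi$ is 1-Lipschitz and $Z_0=\widehat Z_0$, equation \eqref{residual} now yields
$$(\E|Z_J-\widehat Z_J|^2)^{1/2}\le h\|A\|\sum_{j<J}\Big(\sum_i\E\rho_{ij}^2\Big)^{1/2}\lesssim T^4s^3\sqrt n.$$
So $|\E\Phi(Z_J)-\E\Phi(\widehat Z_J)|\lesssim T^4s^3n$. Finally, by \eqref{taylor}, $\E\Phi(\widehat Z_J)$ differs by $\lesssim T^3s^3n$ from
$$\sum_i\kappa_i\big(\psi(u_{iJ})+\tfrac12\psi''(u_{iJ})s^2|L_J^\top\alpha_i|^2\big),$$
which does not depend on the law of $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{integral}]
We start with the gradient. If $Y$ has density proportional to $e^{-H_t}$, then $\partial_iF(t)=\E\psi(\ip{\alpha_i}Y-t_i)$. Strong convexity and $H_t\ge0$ give $\frac\gamma2|Y|^2\le H_t(0)+\ip{\nabla H_t(Y)}Y$. The last term has mean $n$ by integration by parts, and $H_t(0)\le M^3n$. So $\E|Y|^2\lesssim n$.

Run \eqref{lang} with independent admissible $\sigma_j$ and put $g'_i=\E\psi(\ip{\alpha_i}{Y_N}-t_i)\in[0,M]$. Replace the $\sigma_j$ by Gaussians one by one, each time conditioning on the other vectors and applying Lemma \ref{swap}. This changes $\E\Phi(Y_N)$ by $\lesssim NT^4s^3n=2T^5sn$. Then apply Dalalyan's theorem. Since the signs $\kappa_i$ are arbitrary,
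$$\|g'-\nabla F(t)\|_1\lesssim(e^{-T/M}+T^5s)\,n.$$
Choose first $T$ and then $1/s$ to be sufficiently large fixed powers of $M$. The error is then at most $n/(2M)$, and $N=2T/s^2=M^{O(1)}$. Let $g$ be $g'$ rounded down to multiples of $M^{-3}$. This adds at most $mM^{-3}\le n/(2M)$ to the error.

It remains to compute $g'$ for some admissible law. Let $\mathbb F$ be the smallest field of characteristic 2 with at least $M^{2N+3}$ elements. Greedily colour the coordinates by elements of $\mathbb F$ so that distinct coordinates at distance at most $2N+2$ get different colours. Evaluate a uniformly random polynomial over $\mathbb F$ of degree at most 11 at the colour of each coordinate, and turn the first bit of the value into a sign. The resulting vector is admissible. There are $|\mathbb F|^{12N}=2^{M^{O(1)}}$ choices for the $N$ polynomials, and we run \eqref{lang} for each of them in exact arithmetic. One step multiplies the bit length by $O(M)$, so the time is as claimed.

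Now consider the value. Put $f(u)=F(t_1+u,\ldots,t_m+u)$ and $F_\infty=\frac n2\log(2\pi/\gamma)$. We have $t_i+M^5\ge M^4$ and $\phi(\xi-M^4)\le M(\xi-M^4)_+\le\xi^2/(4M^3)$. Jensen's inequality for the Gaussian density proportional to $e^{-\gamma|Y|^2/2}$ gives
$$0\le F_\infty-f(M^5)\le\frac m{4M^3\gamma}\le\frac n{4M}.$$
The derivative $f'$ is monotone with values in $[0,M^2n]$. So the Riemann sum with step $1/(4M^3)$ approximates $f(M^5)-f(0)$ within $n/(4M)$. Compute each value of $f'$ in this sum by the first part of the proof, with $4M^6$ in place of $M$. This costs another $n/(4M)$ in total. Computing $F_\infty$ within $n/(4M)$, we obtain $F(t)=f(0)$ within $n/M$.
\end{proof}

\section{Computing the bounds}

Fix a rational scale $b$ from Proposition \ref{scale}. The algorithm does not know the box $z^*$ of Lemma \ref{box}. Instead, for any given rational $z\in\W$ it constructs an affine function which is not much larger than $\log V$ at $z$ and not much smaller than $\log V$ at $z^*$.

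For $z'=(l',r')\in\W$ substitute $X_x=l'_x+b_xY_x$. The conditions $X\in[z']$ and $X_x\le X_y$ for $(x,y)\in E(z)$ become
$$-Y_x\le0,\qquad Y_x\le\frac{r'_x-l'_x}{b_x},\qquad\frac{b_xY_x-b_yY_y}{b_x+b_y}\le\frac{l'_y-l'_x}{b_x+b_y}.$$
Write them as $\ip{\alpha_i}Y\le t_i(z')$. The vectors $\alpha_i$ do not depend on $z'$, the functions $t_i$ are linear, and
\begin{equation}\label{range}
t_i(z')\ge-K\ \text{ for all }z'\in\W,\qquad t_i(z)\le K.
\end{equation}
Indeed, for $(x,y)\in E(z)$ we have $l'_y-l'_x\ge l'_y-r'_y\ge-Kb_y$ and $l_y-l_x\le r_x-l_x\le Kb_x$; the other cases follow from (W1).

Take $\gamma=k^{-5}$ and $\phi(u)=2k\int_0^u\chi(w/\delta)\,dw$. Here $\chi(u)=140\int_0^uw^3(1-w)^3dw$ on $[0,1]$, while $\chi=0$ to the left and $\chi=1$ to the right of this interval. Then $\phi(u)\ge2k(u-\delta)_+$. Each coordinate occurs in at most $D+2$ of the $\alpha_i$. So Proposition \ref{integral} applies at $t=t(z)$, with some $M=k^{O(1)}$ which is independent of $z$ and at least $2kK$. It gives a vector $g\ge0$ and a rational number $\widetilde F$ with
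$$\|g-\nabla F(t)\|_1\le\frac n{2kK},\qquad\Big|\widetilde F-F(t)-\sum\log b_x\Big|\le\frac nk.$$
Define $\Lambda_z(z')=\widetilde F+\ip g{t(z')-t(z)}$.

\begin{lemma}\label{affine}
$\Lambda_z(z)\le\log V+6n/k$ and $\Lambda_z(z^*)\ge\log V-7n/k$.
\end{lemma}

\begin{proof}
Let $t=t(z)$, $Y\in\R^\P$ and $X_x=l_x+b_xY_x$. Let $u_x$ be the maximum of $(\ip{\alpha_i}Y-t_i-\delta)_+$ over those $\alpha_i$ which involve $x$. Each $\alpha_i$ involves at most two elements, so $\sum u_x\le H_t(Y)/k$. Also
$$l_x-b_x(u_x+\delta)\le X_x\le r_x+b_x(u_x+\delta).$$
Put $v_x=b_x(u_x+3\delta)$. For a relation outside $E(z)$, the last display and $\omega_{xy}(z)\le2\delta$ give $X_x-X_y\le v_x+v_y$. For a relation in $E(z)$ we have $X_x-X_y\le(b_x+b_y)(\delta+\min(u_x,u_y))\le v_x+v_y$. By Proposition \ref{thick}(c), $d(X)\le H_t(Y)/k+3\delta n$, that is, $H_t(Y)\ge k\,d(X)-3n/k$. Now Proposition \ref{thick}(b) gives $F(t)+\sum\log b_x\le\log V+5n/k$, which proves the first claim.

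For the second, put $t'_i=\min(t_i(z^*),K)$, so that $|t'_i-t_i|\le2K$ by \eqref{range}. A point of $\O\cap[z^*]$ corresponds, under the substitution for $z'=z^*$, to some $Y\in[0,K]^n$. It satisfies $\ip{\alpha_i}Y\le t'_i$ for all $i$, so $H_{t'}(Y)\le\gamma K^2n/2\le n/k$. Using Lemma \ref{box}, then concavity of $F$, and finally $g\ge0$, we get
\begin{align*}
\log V-5n/k&\le F(t')+\sum\log b_x\le F(t)+\sum\log b_x+\ip{\nabla F(t)}{t'-t}\\
&\le\widetilde F+\ip g{t'-t}+2n/k\le\Lambda_z(z^*)+2n/k.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $k=\lceil16/\varepsilon\rceil$. We use online gradient ascent with lazy projections \cite{Zi}. Since $b_x\ge1/(2n)$, the gradient of each $\Lambda_z$ has length at most $G=3M^2n^2$. Put $\eta=1/(kG^2)$, $J=k^2G^2$ and $\theta_0=0$. For $0\le j<J$, let $z_j$ be the point of $\W$ nearest to $\theta_j$, let $p_j$ be the gradient of $\Lambda_{z_j}$, and put $\theta_{j+1}=\theta_j+\eta p_j$.

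Let $R(\theta)=\max_{z\in\W}(\ip\theta z-|z|^2/2)$. For $\theta=\theta_j$ the maximum is attained at $z_j$, so
$$\ip{\theta_j}z-|z|^2/2\le R(\theta_j)-|z-z_j|^2/2\qquad(z\in\W).$$
Adding $\eta\ip{p_j}z$ and maximizing, we get $R(\theta_{j+1})\le R(\theta_j)+\eta\ip{p_j}{z_j}+\eta^2G^2/2$. Also $R(0)\le0$ and $R(\theta_J)\ge\ip{\theta_J}{z^*}-n$. Therefore
$$\frac1J\sum_j\big(\Lambda_{z_j}(z^*)-\Lambda_{z_j}(z_j)\big)=\frac1J\sum_j\ip{p_j}{z^*-z_j}\le\frac n{\eta J}+\frac{\eta G^2}2\le\frac{2n}k.$$
By Lemma \ref{affine}, the number $\lambda=\frac1J\sum_j\Lambda_{z_j}(z_j)$ satisfies
$$n!\,e^{\lambda+9n/k}\ge e(\P)\ge n!\,e^{\lambda-6n/k}.$$
Round these bounds outwards to rationals, increasing their ratio by a factor at most $e^{n/k}$. If either is weaker than the corresponding bound in \eqref{BP}, replace it by that bound. This gives \eqref{new}.

It remains to check the time. The sum of the $D$ largest of the numbers $\omega_1,\omega_2,\ldots$ equals $\min_u\big(Du+\sum(\omega_i-u)_+\big)$. So (W3) can be written with $O(n^2)$ auxiliary variables and linear inequalities. Finding $z_j$ is then a convex quadratic program, which is solved exactly in polynomial time \cite{KTK}. Since $g\in M^{-3}\mathbb Z^m$, all the $p_j$ have a common denominator of bit length polynomial in $n$ and $k$. Hence the $\theta_j$ and $z_j$ have polynomial bit length too. Thus each of the $J$ rounds takes time $2^{k^{O(1)}}n^{O(1)}$. For the last assertion take $\varepsilon=\min\big(1/2,(\log_2n)^{-1/C}\big)$.
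\end{proof}

\section{Accuracy of the bounds}\label{accuracy}

The parameters in \eqref{BP} and \eqref{KK} are not enough for Theorem \ref{main}. Let $n=m^2$, and compare the disjoint union of $m$ chains of size $m$ with the ordinal sum of $m$ antichains of size $m$. Both posets have $a_i=c_i=m$ for $i\le m$ and $\beta_x=1/m$ for all $x$. Their numbers of linear extensions differ by the factor
$$n!/(m!)^{2m}=e^{n-O(\sqrt n\log n)}.$$

In Theorem \ref{cover} the factor $k^{14}$ cannot be replaced by $o(k)$, as the next proposition shows. We have not determined the optimal exponent.

\begin{proposition}
Let $\P$ be the ordinal sum of two antichains of size $n/2$. Every covering of $\P$ by chains with $\sum|C_i|\le qn$ satisfies $e(C_1,C_2,\ldots)\ge e^{n/(8q)}e(\P)/(n+1)$.
\end{proposition}

\begin{proof}
Put $u=1/(4q)\le1/4$. Choose the $X_x$ independently and uniformly, from $[0,\frac{1+u}2]$ for minimal $x$ and from $[\frac{1-u}2,1]$ for maximal $x$. Each of the at most $qn/2$ two-element chains is respected with probability at least $1-2u^2$. These events are decreasing in the lower coordinates and increasing in the upper ones. By Harris's correlation inequality,
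$$\frac{e(C_1,C_2,\ldots)}{n!}\ge\Big(\frac{1+u}2\Big)^n(1-2u^2)^{qn/2}\ge2^{-n}e^{(7/8-2/7)un}\ge2^{-n}e^{n/(8q)}.$$
On the other hand, $e(\P)/n!=\binom n{n/2}^{-1}\le(n+1)2^{-n}$.
\end{proof}

Finally, Theorem \ref{main} falls short of a deterministic fully polynomial approximation scheme, that is, ratio $1+\varepsilon$ in time polynomial in $n$ and $1/\varepsilon$. We leave this question open. Any ratio $\exp(O(n^{1-c}))$ with $c>0$, attained in polynomial time, would already settle it. Indeed, the ordinal sum of $N$ copies of $\P$ has $e(\P)^N$ linear extensions, and taking $N$-th roots would give the ratio $\exp(O(n^{1-c}N^{-c}))$.

\end{document}
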